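\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\Low}{Low}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\h}{\mathfrak h}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\LL}{\mathbb L}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\WW}{\mathcal W}
\newcommand{\eu}{\mathrm{eu}}
\newcommand{\triv}{\mathrm{triv}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
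\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\title[Wall-crossing and lowest representations]{Combinatorial wall-crossing and lowest representations of complex reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dimakis and Yue showed that combinatorial wall-crossing acts on the one-row partition by column regularization. We extend their theorem to every finite complex reflection group, every rational parameter and every starting representation. As long as it stays regular, wall-crossing produces the unique representation minimizing an explicit height, and it stays regular exactly on an explicit convex polyhedron. We deduce a ladder rule for multipartitions and a convex hull rule for Coxeter groups. Only the trivial representation stays regular on the whole analogue of the unit interval.
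\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $W$ be a finite complex reflection group with reflection representation $\h$. Losev proved that the categories $\OO$ of its rational Cherednik algebras at two parameters with integral difference are derived equivalent \cite{Lo1}. The basic equivalences are perverse, so they permute the set $\Irr W$ which labels the simple objects. These permutations are known as combinatorial wall-crossing, and their computation is posed as a problem in \cite[\S7.2]{Lo1}. For the symmetric group $\mathcal S_n$ and the groups $G(\ell,1,n)$, a single crossing is described by the Mullineux involution and by crystal isomorphisms \cite{Lo2,JL,GJN}. Representation theory in large characteristic leads one to cross many walls in succession, and the composite is hard to read off from these descriptions.

For $\mathcal S_n$ the walls are fractions $\frac ab$, and crossing $\frac ab$ sends a $b$-regular partition to the transpose of its Mullineux image. Dimakis and Yue \cite[Theorem 3.5]{DY} proved that the series which starts from $(n)$ stays regular on the unit interval and coincides with a series of generalized column regularizations. They also located the walls at which the partition changes. Dobrovolska \cite{Do1} identified each term as the set of the $n$ lowest boxes for a linear function, and later treated the column of prime size \cite{Do2}. Wang and Yue \cite{WY} gave a condition on hooks under which a Mullineux transpose is one column regularization, and Fayers \cite{Fa} wrote the Mullineux map as a composite of regularizations. All of these results concern Young diagrams. The following quantity replaces the diagram for a general group.

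\begin{Definition}\label{height}
For $E,F\in\Irr W$, let $\beta(E,F)$ be the least $j$ such that $F$ occurs in $S^j\h^*\otimes E$. For fixed $F$, the \emph{height} of $E$ at a real parameter $k$ is
$$\hgt_k(E)=\beta(E,F)-c_k(E),$$
where $c_k$ is the $c$-function recalled in Section \ref{secpre}.
\end{Definition}

Our main result is Theorem \ref{main}. Start from any $F$ at the parameter $0$ and cross the walls on the way to $k$. The series stays regular if and only if $k$ lies in a convex polyhedron $\Omega_F$, which is computed from characters of $W$ and of its parabolic subgroups. In that case the series arrives at the unique representation of least height. On a wall inside $\Omega_F$, the representations of least height form the support of one column of the decomposition matrix, and we find its entries. The theorem of Dimakis and Yue is the case $W=\mathcal S_n$, $F=\triv$. Beyond the first irregular wall the height formula fails (Example \ref{five}), and we make no claim there.

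The proof does not use the classification of reflection groups. The difficulty is to show that representations which tie for the least height lie in a common column. We do so by following one simple module in characteristic $p$ through a chain of shifts of the parameter, of length proportional to $p$. The shifts come from Berest and Chalykh \cite{BC}, and the permutations which accompany them from Opdam \cite{Op}. The comparison between walls in large characteristic and categories $\OO$ in characteristic zero is an idea of Bezrukavnikov and Losev; see for example \cite{BL}. The way a minimum is shown to be unique is modelled on the proof by Bonnaf\'e and Rouquier \cite{BR} that a Calogero--Moser family has a unique member of least $b$-invariant.

Section \ref{secpre} collects the tools. The main theorem is stated and proved in Section \ref{secmain}. Section \ref{secdetail} makes it explicit for $G(\ell,1,n)$ and for Coxeter groups, and Section \ref{secunique} characterizes the trivial representation. Appendix \ref{app} lists the series for the exceptional Coxeter groups.

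\section{Preliminaries}\label{secpre}

We assume $\h^W=0$ and put $r=\dim\h\geq1$. For a reflecting hyperplane $H$, let $\alpha_H\in\h^*$ be its equation and let $W_H$ be its pointwise stabilizer, which is cyclic of order $\ell_H$. For $i\in\Z/\ell_H\Z$, let $\varepsilon_{H,i}\in\C W_H$ be the primitive idempotent which fixes $\alpha_H^i$. A \emph{parameter} is a $W$-invariant family $k=(k_{H,i})$ of complex numbers with $k_{H,0}=0$. It is real, rational or integral if all its entries are.

Let $\h^{\rm reg}$ be the complement of the hyperplanes. As in \cite{GGOR}, the rational Cherednik algebra $\HH_k$ is the subalgebra of $\mathcal D(\h^{\rm reg})\rtimes W$ generated by $\C[\h]$, $W$ and the Dunkl operators
$$T_y=\partial_y+\sum_H\frac{\alpha_H(y)}{\alpha_H}\sum_i\ell_Hk_{H,i}\,\varepsilon_{H,i}\qquad(y\in\h).$$
It has the PBW decomposition $\HH_k=\C[\h]\otimes\C W\otimes S\h$, and is graded with $\h^*$ in degree $1$ and $\h$ in degree $-1$. For dual bases $x_j,y_j$, the Euler element is
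$$\eu=\sum_jx_j\partial_{y_j}=\sum_jx_jT_{y_j}-z_k=\sum_jT_{y_j}x_j-r-z^-_k,$$
where
$$z_k=\sum_{H,i}\ell_Hk_{H,i}\,\varepsilon_{H,i},\qquad z^-_k=\sum_{H,i}\ell_Hk_{H,i+1}\,\varepsilon_{H,i}.$$
These two central elements of $\C W$ act on $E\in\Irr W$ by scalars $c_k(E)$ and $c^-_k(E)$, which are linear forms in $k$ with rational coefficients.

The standard module $\Delta_k(E)=\C[\h]\otimes E$ is induced from $E$ with $\h$ acting by zero. The opposite standard module $\Delta^-_k(E)=S\h\otimes E$ is induced from $E$ with $\h^*$ acting by zero. We grade both by the eigenvalues of $\eu$. Thus $\Delta_k(E)$ has lowest degree $-c_k(E)$, and $\Delta_k^-(E)$ has highest degree $-r-c_k^-(E)$. We write $M\langle\mu\rangle$ for $M$ with all degrees raised by $\mu$.

\subsection{Regular Representations and the Mullineux Transpose}

The category $\OO_k$ consists of the $\HH_k$-modules which are finitely generated over $\C[\h]$ and locally nilpotent for $\h$. It is a highest weight category, whose simple objects are the heads $L_k(E)$ of the standard modules. The \emph{column} of a simple object $L$ is
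$$\col L=\{E\in\Irr W:[\Delta_k(E):L]\neq0\}.$$
Comparing lowest degrees gives
\begin{equation}\label{label}
c_k(E')-c_k(E)\in\Z_{>0}\qquad\text{for all }E'\in\col L_k(E),\ E'\neq E.
\end{equation}
In particular, for real $k$ the label of a simple module is the member of its column with least $c_k$.

A \emph{wall} is a hyperplane of parameters of the form $c_k(E')-c_k(E)=j$ with $j\in\Z_{>0}$. Off the walls all standard modules are simple. A segment starting at $0$ meets the walls in finitely many points.

\begin{Definition}\label{defW}
A simple object of $\OO_k$ is \emph{regular} if it is not torsion over $\C[\h]$. We call $E$ \emph{$k$-regular} if $L_k(E)$ is regular. In that case, for real $k$, we let $E^{\WW_k}$ be the member of $\col L_k(E)$ with greatest $c_k$.
\end{Definition}

This member is unique. Indeed, the projective cover of a regular module is injective \cite[Proposition 5.21]{GGOR}, so it is an indecomposable tilting module and has a unique highest standard factor. Its standard factors are indexed by the column \cite[Proposition 3.3]{GGOR}. We also note that every isotypic component of a regular module has positive rank over $\C[\h]^W$, because $W$ acts freely on $\h^{\rm reg}$.

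The KZ functor identifies the regular modules with the simple modules of the Hecke algebra \cite[\S5]{GGOR}. So $\WW_k$ takes the label of a simple Hecke module for the order given by $c_k$ to its label for the opposite order. This is the effect of the wall-crossing equivalences of \cite{Lo1}, which commute with KZ.

\begin{Example}\label{typeA}
Let $W=\mathcal S_n$ and $k_{H,1}=\theta=\frac ab\in(0,1)$, in lowest terms. Then
$$c_\theta(\lambda)=\theta\Big(\binom n2-\sum_{(i,j)\in\lambda}(j-i)\Big),$$
which decreases strictly as $\lambda$ increases in the dominance order. The simple Hecke modules $D^\lambda$ are labelled by $b$-regular partitions. The column of $D^\lambda$ has $\lambda$ as its most dominant member and the Mullineux transpose $\lambda^{\mathrm M_b\mathrm T}$ as its least dominant member; see \cite[\S7]{LLT}. Hence $\theta$-regular means $b$-regular, and $\lambda^{\WW_\theta}=\lambda^{\mathrm M_b\mathrm T}$, as in \cite{DY}.
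\end{Example}

\subsection{Parabolic Subgroups}

A parabolic subgroup $W'$ is the stabilizer of a point $x\in\h$. It is a reflection group on $\h/\h^{W'}$, and $k$ restricts to a parameter for it. A \emph{parabolic constituent} of $F\in\Irr W$ is an irreducible constituent $F'$ of $F|_{W'}$ for some parabolic subgroup $W'\neq1$. The case $W'=W$ is allowed. Any notion applied to $F'$ refers to the group $W'$.

We use the following results of \cite[\S3]{BE}. There are exact functors $\Res_x:\OO_k(W)\to\OO_k(W')$ and $\Ind_x:\OO_k(W')\to\OO_k(W)$. In the bases of standard modules, they act on Grothendieck groups as ordinary restriction and induction. As a $W$-module, the completion of $M$ along the orbit $Wx$ is induced from the completion at $0$ of $\Res_xM\otimes\C[\h^{W'}]$.

The rank of $M$ over $\C[\h]$ is the virtual dimension of its class, so both functors preserve torsion modules. Regarding $\Hom_W(F,M)$ as a module over $\C[\h]^W$, we also obtain
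\begin{equation}\label{supp}
Wx\in\operatorname{Supp}\Hom_W(F,M)\iff\Hom_{W'}(F,\Res_xM)\neq0.
\end{equation}

\begin{Definition}
A parameter $k$ is \emph{admissible} for $F$ if no torsion module in $\OO_k$ contains $F$.
\end{Definition}

For $F=\triv$ these are the totally aspherical parameters of \cite{Lo3}, where a version of the next lemma appears.

\begin{Lemma}\label{parabolic}
\begin{enumerate}
\item If $k$ is admissible for $F$, then it is admissible for every parabolic constituent of $F$.
\item If $k$ is not admissible for $F$, then some parabolic constituent $F'$ occurs in a finite-dimensional simple $\HH_k(W')$-module.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Suppose that a simple torsion module $L'$ contains $F'$. Intersections of parabolic subgroups are parabolic. So, as in \cite[\S2]{SV}, Mackey's formula expresses $[\Res_x\Ind_xL']$ as $[L']$ plus classes of modules. By \eqref{supp}, the torsion module $\Ind_xL'$ contains $F$.

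(2) Let $M$ be a simple torsion module containing $F$. If $\Hom_W(F,M)$ is supported at $0$, then the vectors killed by a power of $\h^*$ form a nonzero submodule, so $M$ is finite-dimensional. Otherwise take $x\neq0$ in the support. By \eqref{supp}, the torsion module $\Res_xM$ contains a constituent of $F|_{W'}$. In particular $W'\neq1$, and we conclude by induction on $r$.
\end{proof}

\subsection{Reduction Modulo $p$ and Shifts of the Parameter}

Fix a finitely generated subring $R\subset\C$ which contains $1/|W|$ and the $|W|$-th roots of unity, and over which $\h$, all $E\in\Irr W$ and the relations of the Cherednik algebra are defined. We shall enlarge $R$ finitely many times, always before choosing a prime. For every large prime $p$ there is a homomorphism $R\to\FF=\overline{\FF}_p$, and any choice will do.

For rational $k$ with denominators prime to $p$, we obtain an algebra $\HH_k^\FF$ with modules $\Delta_k^\FF(E)$ and $\Delta_k^{-,\FF}(E)$. We give these modules \emph{the same rational degrees as over $\C$}. The algebra depends only on $k$ modulo $p$, but the degrees depend on $k$ itself:
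\begin{equation}\label{regrade}
\Delta^\FF_{k-p\kappa}(E)=\Delta^\FF_k(E)\langle pc_\kappa(E)\rangle,\qquad
\Delta^{-,\FF}_{k-p\kappa}(E)=\Delta^{-,\FF}_k(E)\langle pc^-_\kappa(E)\rangle .
\end{equation}
Let $L_k^\FF(E)$ be the unique graded simple quotient of $\Delta_k^\FF(E)$. Every graded simple module which is bounded below is a shift of exactly one of these.

Let $M$ be a graded module with finite-dimensional components and let $L$ be graded simple. We write $[M:L]$ for the multiplicity of $L$ as a graded subquotient of $M$. If $L_\mu\ne0$, it equals the multiplicity of $L_\mu$ in $M_\mu$ over the subalgebra of degree zero. If $M$ is bounded below, induction on the degree shows that these multiplicities are additive functions of the graded $W$-character of $M$.

In either characteristic, the component of $L_k(E)$ of degree $j-c_k(E)$ is the image of the map
$$\Phi_k(E,j):S^j\h^*\otimes E\longrightarrow\Hom(S^j\h,E)$$
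given by the action of $S^j\h$ on $\Delta_k(E)$. It is a $W$-equivariant square matrix whose entries are polynomials in $k$ over $R$.

\begin{Lemma}\label{compare}
Fix a rational $k$. After enlarging $R$, the following hold for all large $p$ and all $E,E'$.
\begin{enumerate}
\item $[\Delta_k^\FF(E):L_k^\FF(E')]=[\Delta_k(E):L_k(E')]$.
\item Each irreducible representation of $W$ occurring in $L_k(E)$ occurs in $L_k^\FF(E)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Both statements depend only on the ranks of finitely many $\Phi_k(E,j)$ on isotypic components. It suffices to invert finitely many nonzero minors in $R$.
\end{proof}

Each linear character $\chi$ of $W$ is the character of a unique polynomial $\delta_\chi=\prod_H\alpha_H^{a_H}$, where $0\le a_H<\ell_H$ is constant on orbits, and every such family $(a_H)$ occurs. Let $e_\chi\in\C W$ be the idempotent of $\chi$, and put $e=e_\triv$. Define a parameter $\bar\chi$ by $\bar\chi_{H,i}=1$ for $1\le i\le a_H$, and $\bar\chi_{H,i}=0$ for the other residues $i$. The parameters $\pm\bar\chi$ will be called \emph{steps}. Every integral parameter is a sum of steps.

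\begin{Lemma}[{\cite[\S5]{BC}}]\label{shiftiso}
For every $k$ we have $\delta_\chi^{-1}e_\chi\HH_ke_\chi\delta_\chi=e\HH_{k+\bar\chi}e$ in $\mathcal D(\h^{\rm reg})\rtimes W$.
\end{Lemma}

\begin{proof}
We give an argument in our normalization. Both sides are projective $\C[\h]^W$-modules, and they agree over $\h^{\rm reg}$. So it suffices to compare their completions at a general point of each hyperplane $H$. By \cite[Theorem 3.2]{BE} we may then replace $W$ by $W_H$. We may also replace $\delta_\chi$ by $\alpha_H^{a_H}$, since their ratio is a $W_H$-invariant unit there. This leaves the case of rank one, with $\ell=\ell_H$, $a=a_H$ and $Tx^j=(j+\ell k_j)x^{j-1}$.

Both algebras are now generated by $x^\ell$, $x\partial$ and one operator of degree $-\ell$. On the left this operator is $x^{-a}T^\ell x^a$. For $\ell\mid j$ it sends $x^j$ to $\prod_{u=a-\ell+1}^{a}(j+u+\ell k_u)\,x^{j-\ell}$. The operator $T^\ell$ at the parameter $k+\bar\chi$ acts in the same way.
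\end{proof}

\begin{Proposition}\label{shift}
For each $\chi$ there are permutations $\tau,\tau^-$ of $\Irr W$ such that $c_k(\tau E)=c_k(E)$ and $c^-_k(\tau^-E)=c^-_k(E)$ for all $k$ and $E$, with the following property. After enlarging $R$, the isomorphism $e_\chi\HH_ke_\chi\cong e\HH_{k+\bar\chi}e$ holds over $\FF$ as well as over $\C$, for all $k$, and over either field
$$e_\chi\Delta_k(E)\qquad\text{and}\qquad e\Delta_{k+\bar\chi}(\tau E)\langle\deg\delta_\chi\rangle$$
have the same graded multiplicities. The same holds for $\Delta^-$ and $\tau^-$.
\end{Proposition}

\begin{proof}
Let $\mathbf k$ be a parameter whose entries are indeterminates. An operator lies in the Cherednik algebra exactly when its PBW coefficients are regular on $\h$, and this can be tested at all complex values of $\mathbf k$. So Lemma \ref{shiftiso} holds over $\C[\mathbf k]$. The $R[\mathbf k]$-forms of its two sides are finitely generated algebras, because their associated graded algebra is $R[\mathbf k][\h\oplus\h^*]^W$. Hence the lemma holds over $R[\mathbf k]$ once $R$ is enlarged, and it can be specialized.

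Over the field $\C(\mathbf k)$, no difference of two values of $c_{\mathbf k}$ or of $c_{\mathbf k+\bar\chi}$ is a positive integer. So the standard modules at both parameters are simple. The bimodules $\HH_{\mathbf k}e_\chi$ and $\HH_{\mathbf k+\bar\chi}e$ are finitely generated on the right. Therefore the $e_\chi\Delta_{\mathbf k}(E)$ and the $e\Delta_{\mathbf k+\bar\chi}(E)$ are two complete irredundant lists, up to shift, of the bounded-below graded simple modules of one algebra. Matching the lists defines $\tau$. Since $\delta_\chi^{-1}\eu\,\delta_\chi=\eu+\deg\delta_\chi$, the matching lowers Euler eigenvalues by $\deg\delta_\chi$. Comparing their linear parts in $\mathbf k$ gives $c_{\mathbf k}(\tau E)=c_{\mathbf k}(E)$.

Over $R[\mathbf k]$, matching homogeneous components are projective modules on which every element of degree zero has the same characteristic polynomial. This persists after specialization, and the Brauer--Nesbitt theorem gives the equality of multiplicities. The argument for $\Delta^-$ is the same, using modules bounded above.
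\end{proof}

For a step $\sigma=\pm\bar\chi$, put $\tau_\sigma=\tau^{\pm1}$ and $\tau^-_\sigma=(\tau^-)^{\pm1}$.

\begin{Corollary}\label{transport}
Over $\C$ or $\FF$, let $L$ be a graded simple subquotient of a standard module at $k$, and suppose that $L$ contains every linear character of $W$. For each step $\sigma$ there is a graded simple $\HH_{k+\sigma}$-module $L^\sigma$, the \emph{transport} of $L$, such that
$$[\Delta_{k+\sigma}(\tau_\sigma E):L^\sigma\langle\mu\rangle]=[\Delta_k(E):L\langle\mu\rangle]\qquad\text{for all }E,\mu,$$
and likewise for $\Delta^-$ and $\tau_\sigma^-$. Over $\C$, transport is a bijection from the regular modules in $\OO_k$ to those in $\OO_{k+\sigma}$.
\end{Corollary}

\begin{proof}
Multiplication by an idempotent of degree zero is exact. It gives a bijection from the graded simple modules which it does not kill to those of the corner algebra. For $\sigma=\bar\chi$, define $L^\sigma$ by $eL^\sigma\langle\deg\delta_\chi\rangle\cong e_\chi L$. For $\sigma=-\bar\chi$, use the inverse correspondence. The multiplicities agree by Proposition \ref{shift}. Regularity is preserved because the isomorphism is the identity on $\C[\h]^W$.
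\end{proof}

\section{Two Series of Representations and the Main Theorem}\label{secmain}

Fix $F\in\Irr W$. The first series is obtained by crossing walls.

\begin{Definition}
Let $k$ be a rational parameter on no wall. Let $s_1k,\dots,s_qk$, with $0<s_1<\dots<s_q<1$, be the points at which the segment $[0,k]$ meets the walls. Put $F_0=F$, and put $F_i=F_{i-1}^{\WW_{s_ik}}$ provided that $F_{i-1}$ is $s_ik$-regular. If this is so for every $i$, we say that $F$ \emph{stays regular up to $k$}, and we write $B_k(F)=F_q$.
\end{Definition}

The second series is obtained by minimizing the height. Note that $\hgt_k(E)$ is the least degree in which $F$ occurs in $\Delta_k(E)$. Similarly, the greatest degree in which $F$ occurs in $\Delta_k^-(E)$ is $-r-\beta(F,E)-c_k^-(E)$.

\begin{Definition}
For real $k$ put
$$m_k=\min_E\hgt_k(E),\qquad m_k^-=\max_E\big(-r-\beta(F,E)-c^-_k(E)\big),\qquad w_k(F)=m_k-m_k^-.$$
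The set of \emph{lowest representations} is $\Low_k=\{E:\hgt_k(E)=m_k\}$. Finally,
$$\Omega_F=\{k\text{ real}:\ w_k(F')>0\text{ for every parabolic constituent }F'\text{ of }F\}.$$
\end{Definition}

Each $w_k(F')$ is a minimum of finitely many rational affine functions of $k$, and $w_0(F')$ is the rank of $W'$. So $\Omega_F$ is an open convex rational polyhedron containing $0$.

\begin{Example}\label{five}
Take $W=\mathcal S_5$ and $F=(3,2)$.
\begin{center}
\renewcommand\arraystretch{1.3}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$E$&$(5)$&$(4,1)$&$(3,2)$&$(3,1^2)$&$(2^2,1)$&$(2,1^3)$&$(1^5)$\\ \hline
$\hgt_\theta(E)$&$2$&$1-5\theta$&$-8\theta$&$1-10\theta$&$1-12\theta$&$2-15\theta$&$4-20\theta$\\ \hline
\end{tabular}
\end{center}
As $\theta$ grows, the lowest partition is successively $(3,2)$, $(2^2,1)$, $(2,1^3)$ and $(1^5)$, with changes at $\frac14,\frac13,\frac25$. This agrees with the wall-crossing computed in \cite[Appendix A]{DY} until $\theta=\frac12$, where $(1^5)$ is irregular. The extended Mullineux transpose then gives $(3,2)$, which is not lowest.
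\end{Example}

\begin{Theorem}[Main theorem]\label{main}
Let $W$ be a finite complex reflection group, let $F\in\Irr W$, and let $k$ be a rational parameter.
\begin{enumerate}
\item If $k$ lies on no wall, then $F$ stays regular up to $k$ if and only if $k\in\Omega_F$.
\item In that case $B_k(F)$ is the unique representation of least height at $k$.
\item Let $k\in\Omega_F$, on a wall or not. Then $\Low_k$ has a unique member $E_k$ with least $c_k$. It is $k$-regular, and
$$[\Delta_k(E):L_k(E_k)]=\begin{cases}\dim\Hom_W\big(F,S^{\beta(E,F)}\h^*\otimes E\big)&\text{if }E\in\Low_k,\\ 0&\text{otherwise.}\end{cases}$$
\end{enumerate}
\end{Theorem}

The proof rests on Proposition \ref{walk}, whose hypothesis uses the following weakening of admissibility. Call a real parameter $k$ \emph{covered} if for each $E\in\Low_k$ there is a regular module $L$ in $\OO_k$ with
$$E\in\col L\subset\Low_k.$$
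An admissible parameter is covered. Indeed, if $E\in\Low_k$, some composition factor $L$ of $\Delta_k(E)$ contains $F$ in degree $m_k$. It is regular by admissibility. Every standard module in which it occurs contains $F$ in degree $m_k$, so $\col L\subset\Low_k$.

Given a rational parameter $\kappa$, choose an integer $N\geq1$ such that $v=N\kappa$ is integral, and write $-v=\sigma_1+\dots+\sigma_d$ as a sum of steps. By repeating this sequence and increasing $N$, we arrange that $\tau_{\sigma_d}\cdots\tau_{\sigma_1}$ and $\tau^-_{\sigma_d}\cdots\tau^-_{\sigma_1}$ are the identity. Regular modules over $\C$ can then be transported by any integer multiple of $v$ without changing their columns.

\begin{Proposition}\label{walk}
Suppose that $s\kappa$ is covered for every rational $s\in[0,1)$. Fix a sufficiently large integer $J\geq0$; if $\kappa$ is covered, $J=0$ is also allowed. Put $\kappa'=\kappa+Jv$. After enlarging $R$, there is an integer $N'$ with the following property. For every large prime $p\equiv1\pmod{N'}$ there is a graded simple $\HH^\FF_{\kappa'}$-module $\LL$ such that
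\begin{equation}\label{key}
[\Delta^\FF_{\kappa'}(E):\LL\langle p\mu\rangle]=\dim\Hom_W(F,\Delta_\kappa(E)_\mu)\qquad\text{for all }E\in\Irr W,\ \mu\in\Q,
\end{equation}
and the same identity holds with $\Delta^-$ in place of $\Delta$ on both sides.
\end{Proposition}

\begin{proof}
\emph{Step 1. The parameter $0$.}
Let $p\equiv1\pmod{|W|}$. The algebra $\HH_0^\FF$ is the skew group algebra of the Weyl algebra. The elements $x_j^p$ and $y_j^p$ are central in the Weyl algebra. By the congruence, they span $W$-modules isomorphic to $\h^*$ and $\h$ respectively. The quotient by these elements is the matrix algebra of $V=\FF[\h]/(x_1^p,\dots,x_r^p)$. Thus $\LL_0=V\otimes F$ is a graded simple $\HH_0^\FF$-module.

Filter $\Delta_0^\FF(E)$ by powers of the ideal $(x_1^p,\dots,x_r^p)$. The layers are $V\langle pj\rangle\otimes S^j\h^*\otimes E$, where the last two factors are placed in degree zero. Filter $\Delta_0^{-,\FF}(E)$ by powers of $(y_1^p,\dots,y_r^p)$. The layers are $V\langle-p(r+j)\rangle\otimes S^j\h\otimes E$, because the lowest vector $\prod_iy_i^{p-1}$ of $S\h/(y_1^p,\dots,y_r^p)$ transforms by $\det^{p-1}=1$. Hence
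$$[\Delta_0^\FF(E):\LL_0\langle p\mu\rangle]=\dim\Hom_W(F,\Delta_0(E)_\mu),$$
and likewise for $\Delta^-$. This settles $\kappa=0$, so assume $\kappa\neq0$.

\emph{Step 2. Only finitely many parameters are exceptional.}
For $0\le i<d$ put $\rho_i=\sigma_1+\dots+\sigma_i$ and $\tau_i=\tau_{\sigma_i}\cdots\tau_{\sigma_1}$. Let $j_0$ be the maximum of $\beta(E,\chi)$ over all $E$ and all linear $\chi$. Consider the polynomial
$$g(t)=\prod_{i=0}^{d-1}\ \prod_E\ \prod_{j=0}^{j_0}\det\Phi_{tv+\rho_i}(E,j).$$
If $t\in\C\setminus\Q$, then $tv$ is on no wall. All simple objects of $\OO_{tv}$ are then regular and have one-element columns. By Corollary \ref{transport} the same is true at $tv+\rho_i$. So the standard modules there are simple, and $g(t)\neq0$.

Thus $g$ is nonzero and its set $Z$ of roots is contained in $\Q$. Invert the leading coefficient of $g$ in $R$. Let $N'$ be a common multiple of $|W|$, $N$ and the denominators of the elements of $Z$. ``Sufficiently large'' in the statement means that $J\geq t$ for all $t\in Z$.

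\emph{Step 3. The label of the transported module.}
Let $p\equiv1\pmod{N'}$ be large, and put $U=(p-1)/N-J$, so that $-Uv=\kappa'-p\kappa$. We transport $\LL_0$ from $0$ to $-Uv$ along $U$ copies of the sequence $\sigma_1,\dots,\sigma_d$. Suppose that we have reached a module $\LL$ at
$$k=-uv+\rho_i,\qquad0\le u<U,\quad 0\le i<d.$$
To go on, we must show that $\LL$ contains every linear character. By Step 1 and Corollary \ref{transport},
\begin{equation}\label{along}
[\Delta_k^\FF(\tau_iE):\LL\langle p\mu\rangle]=\dim\Hom_W(F,\Delta_0(E)_\mu).
\end{equation}
In particular $\LL$ is bounded below, so it is a shift of $L_k^\FF(\tau_iE_*)$ for a unique $E_*$. Let $\mu_0$ be its lowest degree. By \eqref{along}, the lowest shift of $\LL$ occurring in $\Delta_k^\FF(\tau_iE)$ is $\LL\langle p\beta(E,F)\rangle$. The only simple subquotient of a standard module which reaches its lowest degree is its head. Therefore
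$$\mu_0+p\beta(E,F)\geq-c_k(E),\qquad\text{with equality exactly when }E=E_*.$$
So $E_*$ is the unique minimizer of $p\beta(E,F)+c_k(E)$.

\emph{Step 4. The transport can be continued.}
If $g(-u)\neq0$ in $\FF$, then $L_k^\FF(\tau_iE_*)$ agrees with the standard module in its first $j_0+1$ degrees. It therefore contains every linear character.

Otherwise $-u\equiv t\pmod p$ for some $t\in Z$. Put $s=(t+u)/p$. The integer $N'(t+u)$ is divisible by $p$, so $s\in\frac1{N'}\Z$. Then $t+u-s=(p-1)s$ is an integer, so $t-s\in\Z$. Moreover
$$\frac tp\le s<\frac1N+\frac{t-J-1/N}{p}.$$
For large $p$ this forces $0\le s\le\frac1N$, and $s<\frac1N$ when $J\geq t$. For either choice of $J$, the parameter $sv$ is covered by hypothesis.

Put $k_1=tv+\rho_i$. Then $k=k_1-p\,sv$, and
$$p\beta(E,F)+c_k(E)=p\hgt_{sv}(E)+c_{k_1}(E).$$
The pair $(s,k_1)$ ranges over a finite set which does not depend on $p$. So for large $p$, Step 3 shows that $E_*$ lies in $\Low_{sv}$ and is the unique member of this set with least $c_{k_1}$.

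We now work over $\C$. Choose a regular module $L$ in $\OO_{sv}$ with $E_*\in\col L\subset\Low_{sv}$. As $t-s\in\Z$, we can transport $L$ to $tv$, and from there to $k_1$. The result is regular and has column $\tau_i(\col L)$. On this column $c_{k_1}$ is least at $\tau_iE_*$, so the result is $L_{k_1}(\tau_iE_*)$ by \eqref{label}. Being regular, it contains every linear character. By Lemma \ref{compare}(2), applied beforehand to the finitely many possible $k_1$, so does $L^\FF_{k_1}(\tau_iE_*)$. This last module is a shift of $\LL$, because $k\equiv k_1\pmod p$.

The transport therefore reaches $k=\kappa'-p\kappa$. There \eqref{along} and its analogue for $\Delta^-$ hold with trivial permutations. As graded $W$-modules, $\Delta_0(E)=\Delta_\kappa(E)\langle c_\kappa(E)\rangle$ and $\Delta^-_0(E)=\Delta^-_\kappa(E)\langle c^-_\kappa(E)\rangle$. So \eqref{regrade} turns these two identities into the required ones.
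\end{proof}

\begin{Corollary}\label{three}
Under the hypotheses of Proposition \ref{walk}, the following hold.
\begin{enumerate}
\item $\Low_\kappa$ has a unique member $E_\kappa$ with least $c_\kappa$, and for all $E$,
$$[\Delta_{\kappa'}(E):L_{\kappa'}(E_\kappa)]=\dim\Hom_W(F,\Delta_\kappa(E)_{m_\kappa}).$$
\item $w_\kappa(F)\geq0$.
\item If $\kappa$ is covered, then $E_\kappa$ is $\kappa$-regular and $\kappa$ is admissible for $F$.
\end{enumerate}
\end{Corollary}

\begin{proof}
(1) Let $\mu_0$ be the lowest degree of $\LL$. As in Step 3 above, \eqref{key} gives
$$\mu_0+p\hgt_\kappa(E)\geq-c_{\kappa'}(E),$$
with equality exactly when $E$ is the label of $\LL$. For large $p$ this label is thus the unique member of $\Low_\kappa$ with least $c_{\kappa'}=(1+JN)c_\kappa$. Hence $\LL\langle pm_\kappa\rangle=L^\FF_{\kappa'}(E_\kappa)$. Take $\mu=m_\kappa$ in \eqref{key} and apply Lemma \ref{compare}(1).

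(2) The module $\LL\langle pm_\kappa^-\rangle$ occurs in some $\Delta^{-,\FF}_{\kappa'}(E)$, so $\mu_0+pm_\kappa^-\le-r-c^-_{\kappa'}(E)$. By the proof of (1), $\mu_0=-pm_\kappa-c_{\kappa'}(E_\kappa)$. Hence $-p\,w_\kappa(F)$ is bounded above independently of $p$. By Dirichlet's theorem $p$ can be arbitrarily large.

(3) Take $J=0$. There is a regular $L$ with $E_\kappa\in\col L\subset\Low_\kappa$, and $L=L_\kappa(E_\kappa)$ by \eqref{label}. This proves regularity.

Suppose that a simple torsion module $M$ in $\OO_\kappa$ contains $F$ in some degree $\mu$. It is killed by a nonzero homogeneous polynomial $f$, which we may assume lies in $R[\h]$. The module $M$ is a quotient of a standard module. Let $M_R$ be the image of the $R$-form of that standard module; it is finitely generated over $R[\h]$. By generic freeness we may assume that $M_R$ is free over $R$. Its reduction $M^\FF$ is then killed by $f$ and has the same graded character as $M$. Write $[M]=\sum_En_E[\Delta_\kappa(E)]$. By additivity and \eqref{key},
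$$[M^\FF:\LL\langle p\mu\rangle]=\sum_En_E\dim\Hom_W(F,\Delta_\kappa(E)_\mu)=\dim\Hom_W(F,M_\mu)\neq0.$$
So $f$ kills $\LL$, which is a shift of $L_\kappa^\FF(E_\kappa)$.

On the other hand, $f$ does not kill the regular module $L_\kappa(E_\kappa)$. That is, $\Phi_\kappa(E_\kappa,\deg f)$ is nonzero on $f\otimes E_\kappa$. After one more element is inverted in $R$, this remains true over $\FF$. We have a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1. Every $k\in\Omega_F$ is admissible, hence covered.}
Otherwise, by Lemma \ref{parabolic}(2), a parabolic constituent $F'$ occurs in some degree $\mu$ of a finite-dimensional simple $\HH_k(W')$-module. That module is a quotient both of a standard module and of an opposite standard module. With the quantities computed for $F'$, this gives $m_k\le\mu\le m_k^-$. So $w_k(F')\le0$, contrary to $k\in\Omega_F$.

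\emph{Step 2. Part (3).}
Let $k\in\Omega_F$ be rational. By convexity and Step 1, the whole segment $[0,k]$ is covered. Apply Corollary \ref{three}(1) and (3) with $\kappa=k$ and $J=0$.

\emph{Step 3. Inside $\Omega_F$ the two series coincide.}
Let $k\in\Omega_F$ be rational and on no wall. By Step 2, $\Low_{sk}$ is a column for every rational $s\in[0,1]$. Off the walls it therefore has one element. Distinct functions among the $s\mapsto\hgt_{sk}(E)$ can meet only at rational $s$, so this element is constant between consecutive walls. Near $s=0$ it is $F$.

Let $\kappa\in[0,k]$ lie on a wall. We have
$$\hgt_{s\kappa}=\hgt_\kappa+(1-s)c_\kappa.$$
Just before $\kappa$, the lowest representation is thus the member of $\Low_\kappa$ with least $c_\kappa$, namely $E_\kappa$. Just after $\kappa$ it is the member with greatest $c_\kappa$. By Step 2, $E_\kappa$ is $\kappa$-regular and $\col L_\kappa(E_\kappa)=\Low_\kappa$, so the latter member is $E_\kappa^{\WW_\kappa}$. Induction along the segment shows that $F$ stays regular up to $k$ and that $\Low_k=\{B_k(F)\}$.

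\emph{Step 4. Regularity fails on the boundary.}
Let $k\notin\Omega_F$ be rational and on no wall. Let $\kappa$ be the first point of $[0,k]$ outside $\Omega_F$; it is rational. By Step 1, Corollary \ref{three} applies to $\kappa$ with $J$ large. By Step 3, the series has reached $E_\kappa$ just before $\kappa$. We claim that $E_\kappa$ is not $\kappa$-regular. The claim implies that $\kappa$ is on a wall, so that $\kappa\ne k$, and it finishes the proof.

Suppose that $L_\kappa(E_\kappa)$ is regular. Its transport to $\kappa'$ has the same column. Since $\kappa'$ is a positive multiple of $\kappa$, this transport is $L_{\kappa'}(E_\kappa)$ by \eqref{label}. By Corollary \ref{three}(1) the column is $\Low_\kappa$. Thus $\kappa$ is covered, and it is admissible by Corollary \ref{three}(3).

For a small rational $\epsilon>0$, the points $s\kappa$ with $1<s\le1+\epsilon$ lie on no wall, so they are admissible too. Hence the segment $[0,(1+\epsilon)\kappa]$ is admissible for $F$. By Lemma \ref{parabolic}(1) it is admissible for every parabolic constituent $F'$. Corollary \ref{three}(2), applied to $W'$ and $F'$, gives $w_{(1+\epsilon)\kappa}(F')\geq0$. Since $w_0(F')>0$ and $w$ is concave, $w_\kappa(F')>0$. So $\kappa\in\Omega_F$, a contradiction.
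\end{proof}

\begin{Remark}
The use of a straight segment is not essential. Let $k\in\Omega_F$ and $\xi$ be rational, and suppose that $k\pm\epsilon\xi$ lie on no wall for small $\epsilon>0$. By Theorem \ref{main}, $B_{k-\epsilon\xi}(F)$ and $B_{k+\epsilon\xi}(F)$ are the members of the single regular column $\Low_k$ with least and greatest $c_\xi$. So walls inside $\Omega_F$ may be crossed in any direction, and the outcome depends only on the endpoint.
\end{Remark}

\section{Explicit Descriptions of the Series}\label{secdetail}

For a general group, the role of the unit interval is played by the product of simplices
$$\Pi=\{k:\ 1\geq k_{H,1}\geq\dots\geq k_{H,\ell_H-1}\geq0\text{ for all }H\},$$
whose vertices are the parameters $\bar\chi$.

\begin{Corollary}\label{simplex}
We have $\Pi\subset\Omega_\triv$. Along the segment from $0$ to $\bar\chi$, the series which starts at $\triv$ ends at $\chi$.
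\end{Corollary}

\begin{proof}
Apply Proposition \ref{shift} with $k=0$. The module $e\Delta_{\bar\chi}(\tau E)$ has lowest degree $\beta(E,\chi)-\deg\delta_\chi$, and $e\Delta^-_{\bar\chi}(\tau^-E)$ has highest degree $-r-\beta(\chi,E)-\deg\delta_\chi$. Hence $w_{\bar\chi}(\triv)=r>0$ and $\Low_{\bar\chi}=\{\tau\chi\}$. The same applies to each parabolic subgroup, so $\bar\chi\in\Omega_\triv$. Convexity gives $\Pi\subset\Omega_\triv$.

The linear form $c_k(E)$ determines all the ratios $\dim\varepsilon_{H,i}E/\dim E$. Since $\tau$ preserves this form, each $W_H$ acts on $\tau\chi$ by the character $\chi$. So $\tau\chi=\chi$.
\end{proof}

Now let $W=G(\ell,1,n)$ with $n\geq2$; for $\ell=1$ this is $\mathcal S_n$. Write $\theta$ for the parameter of the hyperplanes $x_i=\zeta x_j$, and $k_i$ for those of the coordinate hyperplanes, with $k_0=0$. The irreducible representations are labelled by $\ell$-tuples of partitions of total size $n$. We attach the component $q\in\{0,\dots,\ell-1\}$ to the character by which the cyclic group acts on $x^{-q}$. Give the box in row $i$, column $j$ and component $q$ the height
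$$h_k(i,j,q)=(1-\theta)(i-1)+\theta(j-1)+\frac q\ell-k_{-q}.$$
A \emph{ladder} is a level set of $h_k$. For $\theta\neq0$ we order its boxes from top to bottom by increasing $\ell(i-1)+q$. \emph{Column regularization} at $k$ moves the boxes of a multipartition to the bottom of their ladders.

\begin{Corollary}\label{ladders}
Let $k\in\Omega_\triv$ be rational and on no wall, with $0<\theta<1$. Then $B_k(\triv)$ consists of the $n$ boxes with least $h_k$. Every wall-crossing on the way to $k$ acts as column regularization.
\end{Corollary}

\begin{proof}
The standard formulas for $b$-invariants and for class sums of reflections give
$$\beta(\boldsymbol\lambda,\triv)=\sum_{(i,j,q)\in\boldsymbol\lambda}\big(\ell(i-1)+q\big),\qquad
c_k(\boldsymbol\lambda)=\ell\theta\binom n2+\ell\sum_{(i,j,q)\in\boldsymbol\lambda}\big(k_{-q}-\theta(j-i)\big).$$
So at a nonzero point $\kappa$ of $[0,k]$, the height of $\boldsymbol\lambda$ is $\ell\sum_{\square\in\boldsymbol\lambda}h_\kappa(\square)$ plus a constant. The function $h_\kappa$ increases strictly along rows and columns, so any choice of $n$ lowest boxes is a multipartition. The members of $\Low_\kappa$ therefore consist of all boxes of height less than that of a certain ladder, together with any subset of that ladder of the right size. On this ladder, the contribution of a box to $c_\kappa$ is $\ell(i-1)+q$ plus a constant. Hence $c_\kappa$ is least when the subset is at the top and greatest when it is at the bottom. Apply Theorem \ref{main}.
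\end{proof}

For $\ell=1$ and $\theta=\frac ab$, the ladders are the lines on which $(b-a)i+aj$ is constant, so our operation is the map $\mathrm{colreg}_{a,b}$ of \cite{DY}. A partition is the only lowest one exactly when each removable box is lower than each addable box. Comparing each end of a hook with the box just beyond its other end turns this condition into
$$\max_{(i,j)\in\lambda}\frac{l_{ij}}{H_{ij}}<\theta<\min_{(i,j)\in\lambda}\frac{l_{ij}+1}{H_{ij}},$$
where $l_{ij}$ and $H_{ij}$ are the leg and hook lengths. In view of Example \ref{typeA}, we have recovered both parts of \cite[Theorem 3.5]{DY}.

Next let $W$ be a finite Coxeter group, and let all $k_{H,1}$ equal $\theta\geq0$. Write $\nu$ for the number of reflections, and $c(E)$ for the scalar by which $\sum_s(1-s)$, summed over the reflections, acts on $E$. For a parabolic subgroup $W'$, write $r'$ and $\nu'$ for its rank and its number of reflections.

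\begin{Corollary}\label{hull}
The series which starts at $F$ first becomes irregular at
$$\theta_F=\min\frac{r'/2+\beta(E,F')}{c(E)-\nu'},$$
where $F'$ runs over the parabolic constituents of $F$, and $E$ runs over the elements of $\Irr W'$ with $c(E)>\nu'$. Until then, the series runs from left to right through the vertices of the lower convex hull of the points $(c(E),\beta(E,F))$, $E\in\Irr W$, starting at $(c(F),0)$. Each vertex visited comes from exactly one representation. The series changes exactly when $\theta$ is the slope of an edge.
\end{Corollary}

\begin{proof}
Here $c_\theta=\theta c$ and $c^-_\theta=\theta(2\nu-c)$. Also $\beta$ is symmetric, because $\h\cong\h^*$. Hence
$$w_\theta(F)=r+2\min_E\big(\beta(E,F)-\theta(c(E)-\nu)\big),$$
and similarly for each $F'$. So the ray $\theta\geq0$ meets $\Omega_F$ in $[0,\theta_F)$. The set $\Low_\theta$ consists of the representations on the supporting line of slope $\theta$. Now apply Theorem \ref{main}.
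\end{proof}

\section{Uniqueness of the Regular Series}\label{secunique}

The next result extends \cite[Theorem 5.4]{DY} to all complex reflection groups, and bounds the place where regularity is lost.

\begin{Theorem}
The trivial representation is the only $F\in\Irr W$ which stays regular up to every rational point of $\Pi$ off the walls. If all reflections have order two and all $k_{H,1}$ equal $\theta$, then every other $F$ becomes irregular at some $\theta\in(0,\frac12]$.
\end{Theorem}

\begin{proof}
The trivial representation stays regular by Corollary \ref{simplex} and Theorem \ref{main}. Let $F\neq\triv$. Then $\varepsilon_{H,j}F\neq0$ for some $H$ and some $1\le j<\ell_H$. The corresponding character $F'$ of $W_H$ is a parabolic constituent of $F$. Taking $E=F'$ in the definitions of $m_k$ and $m_k^-$ gives
$$w_k(F')\le1-\ell_H(k_{H,j}-k_{H,j+1}).$$
So $\Omega_F$ lies in the half-space $k_{H,j}-k_{H,j+1}<1/\ell_H$. The left side equals $1$ at a vertex of $\Pi$, so $\Omega_F$ misses a nonempty open subset of $\Pi$. For $\ell_H=2$ the inequality reads $\theta<\frac12$. Both assertions follow from Theorem \ref{main}(1).
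\end{proof}

\appendix

\section{The Exceptional Coxeter Groups}\label{app}

The table below applies Corollary \ref{hull}, with $F=\triv$ and $0\le\theta\le\frac12$, to the character tables in \cite{GP}. As usual, $\phi_{d,b}$ has dimension $d$ and $\beta(\phi_{d,b},\triv)=b$. Nothing above depends on this table.

\begin{center}
\small
\renewcommand\arraystretch{1.5}
\begin{tabular}{|c|l|l|l|}
\hline
$W$&Series&Values of $c$&Changes at\\ \hline
$H_3$&$\phi_{1,0},\phi_{3,1},\phi_{4,3}$&$0,10,15$&$\frac1{10},\frac25$\\ \hline
$H_4$&$\phi_{1,0},\phi_{4,1},\phi_{9,2},\phi_{24,6}$&$0,30,40,60$&$\frac1{30},\frac1{10},\frac15$\\ \hline
$F_4$&$\phi_{1,0},\phi_{4,1},\phi_{12,4}$&$0,12,24$&$\frac1{12},\frac14$\\ \hline
$E_6$&$\phi_{1,0},\phi_{6,1},\phi_{30,3},\phi_{80,7}$&$0,12,24,36$&$\frac1{12},\frac16,\frac13$\\ \hline
$E_7$&$\phi_{1,0},\phi_{7,1},\phi_{27,2},\phi_{56,3},\phi_{120,4},\phi_{315,7},\phi_{512,11}$&$0,18,28,36,42,54,63$&$\frac1{18},\frac1{10},\frac18,\frac16,\frac14,\frac49$\\ \hline
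$E_8$&$\phi_{1,0},\phi_{8,1},\phi_{35,2},\phi_{210,4},\phi_{1400,8},\phi_{4480,16}$&$0,30,48,72,96,120$&$\frac1{30},\frac1{18},\frac1{12},\frac16,\frac13$\\ \hline
\end{tabular}
\end{center}

For example, in type $E_8$ the edge of slope $\frac13$ carries $\phi_{1400,8}$, $\phi_{2240,10}$, $\phi_{4096,11}$, $\phi_{4200,12}$ and $\phi_{4480,16}$. By Theorem \ref{main}(3), these five characters form the support of one column of the decomposition matrix of the Hecke algebra at a primitive cube root of unity.

\begin{thebibliography}{GGOR}

\bibitem[BC]{BC} Yu.~Berest and O.~Chalykh, \emph{Quasi-invariants of complex reflection groups}, Compos. Math. 147 (2011), 965--1002.

\bibitem[BE]{BE} R.~Bezrukavnikov and P.~Etingof, \emph{Parabolic induction and restriction functors for rational Cherednik algebras}, Selecta Math. 14 (2009), 397--425.

\bibitem[BL]{BL} R.~Bezrukavnikov and I.~Losev, \emph{Categorical Heisenberg action I: rational Cherednik algebras}, arXiv:2408.02485.

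\bibitem[BR]{BR} C.~Bonnaf\'e and R.~Rouquier, \emph{Cherednik algebras and Calogero--Moser cells}, arXiv:1708.09764.

\bibitem[DY]{DY} P.~Dimakis and G.~Yue, \emph{Combinatorial wall-crossing and the Mullineux involution}, J. Algebraic Combin., doi:10.1007/s10801-018-0839-x; arXiv:1711.05006.

\bibitem[Do1]{Do1} G.~Dobrovolska, \emph{Some remarks on combinatorial wall-crossing}, Electron. J. Combin. 29 (2022), P1.36.

\bibitem[Do2]{Do2} G.~Dobrovolska, \emph{Combinatorial wall-crossing for the sign representation of prime size}, arXiv:2303.03291.

\bibitem[Fa]{Fa} M.~Fayers, \emph{Crystals, regularisation and the Mullineux map}, arXiv:2105.06302.

\bibitem[GP]{GP} M.~Geck and G.~Pfeiffer, \emph{Characters of finite Coxeter groups and Iwahori--Hecke algebras}, Oxford University Press, 2000.

\bibitem[GJN]{GJN} T.~Gerber, N.~Jacon and E.~Norton, \emph{Generalized Mullineux involution and perverse equivalences}, Pacific J. Math. 306 (2020), 487--517.

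\bibitem[GGOR]{GGOR} V.~Ginzburg, N.~Guay, E.~Opdam and R.~Rouquier, \emph{On the category $\mathcal O$ for rational Cherednik algebras}, Invent. Math. 154 (2003), 617--651.

\bibitem[JL]{JL} N.~Jacon and C.~Lecouvey, \emph{Crystal isomorphisms and wall-crossing maps for rational Cherednik algebras}, arXiv:1603.02220.

\bibitem[LLT]{LLT} A.~Lascoux, B.~Leclerc and J.-Y.~Thibon, \emph{Hecke algebras at roots of unity and crystal bases of quantum affine algebras}, Comm. Math. Phys. 181 (1996), 205--263.

\bibitem[Lo1]{Lo1} I.~Losev, \emph{Derived equivalences for rational Cherednik algebras}, Duke Math. J. 166 (2017), 27--73; arXiv:1406.7502.

\bibitem[Lo2]{Lo2} I.~Losev, \emph{Supports of simple modules in cyclotomic Cherednik categories $\mathcal O$}, arXiv:1509.00526.

\bibitem[Lo3]{Lo3} I.~Losev, \emph{Totally aspherical parameters for Cherednik algebras}, arXiv:1409.3965.

\bibitem[Op]{Op} E.~Opdam, \emph{Complex reflection groups and fake degrees}, arXiv:math/9808026.

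\bibitem[SV]{SV} P.~Shan and E.~Vasserot, \emph{Heisenberg algebras and rational double affine Hecke algebras}, J. Amer. Math. Soc. 25 (2012), 959--1031.

\bibitem[WY]{WY} A.~Wang and G.~Yue, \emph{Relationship between Mullineux involution and the generalized regularization}, arXiv:1812.07732.

\end{thebibliography}

\end{document}
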